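\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Multiplicative perverse filtrations and $\delta$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

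\begin{abstract}
We prove a converse, for semistable abelian fibrations, to the multiplicativity theorems of Maulik--Shen--Yin and Larsen. If a minimal semi-abelian fibration with a level structure has multiplicative perverse filtration, then it is $\delta$-regular in the sense of Ng\^o.

Without a level structure, multiplicativity bounds the torus rank along every divisor by four. The bound is sharp: for integral fibers over a curve, multiplicativity holds exactly when all torus ranks are at most four. In every relative dimension $g\ge5$ we obtain a smooth projective, relatively minimal abelian fibration with integral fibers whose perverse filtration is not multiplicative. We also prove that $\delta$-regularity of these fibrations can be checked in codimension one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
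Let $\pi:M\to B$ be an abelian fibration between smooth complex varieties. The decomposition theorem equips $H^*(M,\BQ)$ with the \textit{perverse filtration} $P_\bullet$. For the Hitchin fibration, the $P=W$ conjecture requires this filtration to be multiplicative, meaning that $P_k\cdot P_l\subset P_{k+l}$. Projective morphisms in general do not have this property; see \cite{dC}.

Maulik--Shen--Yin \cite{MSY} explained multiplicativity by Fourier duality and proved it for all dualizable abelian fibrations. Larsen \cite{Larsen} extended their method to good compactified Prym fibrations, where the dual is a stack and the supports need not be full. The $\SL_n$ case has since been taken further by Wen \cite{Wen}, and proofs of $P=W$ for $\SL_n$ and for reductive groups appear in the preprints \cite{OAI} and \cite{Su}.

The introduction to \cite{Larsen} raises a broader question: which abelian fibrations have multiplicative perverse filtration? It also records the expectation that the property holds well beyond the known examples. The Fourier-theoretic proofs rely on Ng\^o's inequality
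\[
\delta(Z)\le\codim Z\qquad\text{for all irreducible }Z\subset B,
\]
where $\delta(Z)$ is the dimension of the affine part of the group acting on a general fiber over $Z$; see \cite[\S2.3]{MSY-survey}. This condition, called \textit{$\delta$-regularity}, also underlies the work of Wang--Wang--Yu \cite{WWY} on perverse truncations of Ng\^o fibrations.

In this paper we show that, for semistable fibrations, the inequality is forced by the cup product once a level structure is present. We also find the best bound that survives without a level structure.

\subsection{Main theorem}
We work with \textit{minimal semi-abelian fibrations} (Definition \ref{defn: fibration}). These are flat projective abelian fibrations with smooth total space and base, acted on by a semi-abelian scheme $G\to B$, whose canonical bundle comes from $B$ and whose fibers are reduced in codimension one. We assume nothing about the discriminant, the supports, or the existence of a dual. Here $\delta(b)$ is the torus rank of $G_b$. We say that $\pi$ \textit{has a level structure} if $G[n]$ is generically constant for some $n\ge2$.

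Call $\pi$ \textit{multiplicative} if the perverse filtration on $H^*(\pi^{-1}V,\BQ)$ is multiplicative for every analytic open subset $V\subset B$. This follows from the sheaf-theoretic or motivic multiplicativity proved in \cite{MSY,Larsen}.

\begin{thm}\label{thm: main}
Let $\pi:M\to B$ be a minimal semi-abelian fibration.\\
(a) If $\pi$ has a level structure and is multiplicative, then it is $\delta$-regular. When $B$ is projective, it suffices that $P_\bullet H^*(M,\BQ)$ be multiplicative.\\
(b) If $\pi$ is multiplicative, then $\delta(Z)\le4\codim Z$ for every irreducible $Z\subset B$.\\
(c) Suppose that $B$ is a curve and all fibers are integral. Then $\pi$ is multiplicative if and only if $\delta(b)\le4$ for all $b\in B$. When $B$ is projective, this is also equivalent to multiplicativity of $P_\bullet H^*(M,\BQ)$.
\end{thm}

For compactified Jacobians of locally planar curves, integral fibers and a smooth total space guarantee multiplicativity \cite{MSY}. The same hypotheses do not suffice for other abelian fibrations.

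\begin{cor}\label{cor: example}
For every $g\ge5$ there is a smooth projective variety $M$ with an abelian fibration $M\to\BP^1$ of relative dimension $g$ such that
\begin{enumerate}
\item there is a section, and $\omega_M$ is pulled back from $\BP^1$;
\item every fiber is integral with at worst normal crossings;
\item the perverse filtration on $H^*(M,\BQ)$ is not multiplicative.
\end{enumerate}
\end{cor}

The passage from divisors to arbitrary subvarieties in Theorem \ref{thm: main} uses the following statement, which does not involve cohomology.

\begin{thm}\label{thm: purity}
Let $\pi:M\to B$ be a minimal semi-abelian fibration, and suppose that $\delta(Z)\le r$ for every irreducible divisor $Z\subset B$. Then $\delta(Z)\le r\codim Z$ for every irreducible $Z\subset B$. In particular, $\delta$-regularity can be checked in codimension one.
\end{thm}

\begin{rmk}
Dualizable abelian fibrations are multiplicative \cite[Theorem 0.3]{MSY-DQ}. Thus a dualizable minimal semi-abelian fibration with a level structure is $\delta$-regular, and the fibrations of Corollary \ref{cor: example} are not dualizable. Bae--Maulik--Shen--Yin \cite{BMSY} found compactified Jacobian fibrations whose perverse filtration has no multiplicative \textit{splitting}. In their examples the filtration itself is multiplicative. For weight decompositions of toroidal abelian fibrations, see \cite{BFIM}.
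\end{rmk}

\begin{rmk}
Larsen's Pryms come from covers of a fixed curve, and she contrasts them with Pryms of \'etale double covers of a varying curve. Consider an \'etale cover $X\to Y$ of degree $m$ between families of nodal curves. Suppose that, along a divisor of the base, $Y_b$ has one node and $X_b$ is irreducible. Then $X_b$ has $m$ nodes, so the connected Prym has torus rank $m-1$. By Theorem \ref{thm: main}, no minimal semi-abelian compactification of this family is multiplicative if $m\ge6$, or if $m\ge3$ and there is a level structure.
\end{rmk}

\begin{rmk}
Our results fall short of a characterization for all abelian fibrations. We do not treat additive degenerations, because the local analysis depends on linearizing a torus action. Apart from Theorem \ref{thm: main}(c), we prove only necessary conditions.
\end{rmk}

\subsection{Approach}
Let $g$ be the relative dimension, and suppose first that $B$ is a projective curve. A class of degree $d$ supported in a fiber has perversity at most $d-1$. The class of a point has degree $2g+2$ and perversity exactly $2g$. So multiplicativity fails as soon as three vertical subvarieties have a nonempty proper intersection. The work lies in finding three such subvarieties.

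If the torus rank is at least two, three local branches of the fiber meet at a point. They may all belong to one irreducible component. With a level structure, the covering given by multiplication by $n$ distinguishes their meridians, so they belong to three different components.

For an irreducible fiber we use components of the double locus instead. These can have excess intersection. The dual complex of the fiber is a flat torus, and an ample line bundle gives a quadratic form on its universal cover. We choose six vertices of a simplex and pair them so as to maximize the sum of the squared lengths of the three resulting edges. Convexity shows that the corresponding double loci meet properly. Six vertices are available once the torus rank reaches five.

\subsection{Plan of the paper}
In \S\ref{sec: torus} we describe $\pi$ near a fixed point of the torus and prove Theorem \ref{thm: purity}. Theorem \ref{thm: main}(a) is proved in \S\ref{sec: level}, and Theorem \ref{thm: main}(b) in \S\ref{sec: large}. In \S\ref{sec: integral} we prove Theorem \ref{thm: main}(c) and construct the examples.

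\section{Torus actions and $\delta$-regularity}\label{sec: torus}
We fix our setting in \S\ref{subsec: defs} and determine the weights of the torus at a fixed point in \S\ref{subsec: weights}. This gives Theorem \ref{thm: purity} in \S\ref{subsec: purity} and a normal form over divisors in \S\ref{subsec: divisor}. Varieties are complex, and cohomology has rational coefficients unless stated otherwise.

\subsection{Background and definitions}\label{subsec: defs}

\begin{defn}\label{defn: fibration}
Let $\pi:M\to B$ be a flat projective morphism of smooth connected quasiprojective varieties, with connected fibers of dimension $g$. Let $G\to B$ be a semi-abelian scheme acting on $M$ over $B$. We call $\pi$ a \textit{minimal semi-abelian fibration} if
\begin{enumerate}
\item over a dense open subset $U\subset B$, the group $G_U$ is an abelian scheme and $M_U\cong G_U$ equivariantly;
\item the stabilizer of every point of $M$ is affine;
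\item $\omega_M$ is the pullback of a line bundle on $B$;
\item the fibers are reduced outside a closed subset of $B$ of codimension at least two.
\end{enumerate}
\end{defn}

We fix such a fibration, together with the class $\eta$ of an ample line bundle on $M$. The torus rank $\delta(b)$ is upper semicontinuous in the Zariski topology, and $\delta(Z)$ denotes its value at a general point of $Z$. By (2), the identity component of a stabilizer in $G_b$ lies in the maximal torus. Hence every orbit in $M_b$ has dimension at least $g-\delta(b)$.

\begin{lem}\label{lem: extend}
Let $T$ be the maximal torus of $G_b$, with maximal compact subgroup $T_c$. Over a small polydisc $V\ni b$, the inclusion of $T$ extends to a holomorphic homomorphism $T\times V\to G_V$. On each fiber, this is injective on $\Lie T$ and on $T_c$.

If $b$ is a general point of an irreducible subvariety $Z$, then for $u\in Z$ near $b$ the image of $T$ is the maximal torus of $G_u$.
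\end{lem}

\begin{proof}
The exponential map $\Lie(G/B)\to G$ is a local biholomorphism. Thus each element of its kernel over $b$ extends uniquely to a local holomorphic section of the kernel. Apply this to a basis of the cocharacter lattice of $T$. The resulting sections remain linearly independent near $b$. They define the homomorphism and show that it is injective on $\Lie T$.

A nontrivial $n$-torsion point of $T$ gives a section of the separated unramified group scheme $G[n]$ over $V$. This section is nonzero at $b$, hence everywhere. So the kernel of $T_c\to G_u$ is a closed subgroup without torsion, and is trivial.

Over a dense open subset of $Z$, the maximal tori form a subgroup scheme. Their cocharacter lattices form a local system inside the kernel of the exponential. The last assertion follows from uniqueness of the extensions.
\end{proof}

In particular, $T$ acts holomorphically on $M_V$ and preserves $\pi$. The group $T_c$ acts freely, by translations, on the fibers over $V\cap U$.

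\subsection{Weights at a fixed point}\label{subsec: weights}
Keep this notation and put $\delta=\delta(b)$. By Borel's theorem, $T$ has a fixed point on $M_b$. Near a fixed point, the compact group $T_c$ acts linearly in suitable holomorphic coordinates. We always use such coordinates.

\begin{prop}\label{prop: weights}
Let $x\in M_b$ be fixed by $T$. There are decompositions
\[
T=T_1\times\cdots\times T_s,\qquad T_xM=E_0\oplus\BC^{r_1+1}\oplus\cdots\oplus\BC^{r_s+1},
\]
with all $r_j\ge1$, such that $T_j$ acts as the diagonal torus of $\SL_{r_j+1}$ on $\BC^{r_j+1}$ and trivially on the other summands. In particular $\delta=\sum r_j$, and the fixed locus has codimension $\delta+s$ at $x$.
\end{prop}

\begin{proof}
Let $E_0$ be the invariant part of $T_xM$, and let $\chi_1,\dots,\chi_m$ be the nonzero weights, listed with multiplicity. We establish three properties.

First, the $\chi_i$ generate the character lattice. Indeed, an element of $T_c$ acting trivially on $T_xM$ acts trivially near $x$. It then acts trivially on the connected manifold $M_V$, so it is the identity.

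Second, $\sum\chi_i=0$. By Definition \ref{defn: fibration}(3) there is a nowhere vanishing holomorphic volume form on $M_V$. Translations preserve holomorphic volume forms on abelian varieties, so this form is $T_c$-invariant over $V\cap U$. It is therefore invariant everywhere, and we evaluate at $x$.

Third, a real linear functional $\lambda$ is positive on at most $\delta$ of the $\chi_i$. Let $E_+$ be the sum of the weight spaces on which $\lambda$ is positive. Each monomial in the Taylor expansion of $\pi$ is $T_c$-invariant, so the restriction of $\pi$ to $E_0\oplus E_+$ factors through $E_0$. Near $x$, the fiber $M_b$ therefore contains $(M_b\cap E_0)\times E_+$. The orbit $G_b\cdot x$ is fixed pointwise by $T$ and has dimension $g-\delta$. Hence $(g-\delta)+\dim E_+\le g$.

By Lemma \ref{lem: vectors}, the weights split into blocks $C_1,\dots,C_s$, and the relations among them are generated by the sums over the blocks. The character lattice is thus $\bigoplus_j\BZ^{C_j}/\BZ(1,\dots,1)$, which is the assertion.
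\end{proof}

The next lemma belongs to the theory of equidimensional torus representations; compare \cite{Wehlau}. We give a direct proof.

\begin{lem}\label{lem: vectors}
Let $\chi_1,\dots,\chi_m$ be nonzero vectors with sum zero which span a real vector space $W$ of dimension $\delta$. Suppose that no linear functional is positive on more than $\delta$ of them. Then they can be partitioned into blocks $C_j$, each with sum zero, such that
\[
W=\bigoplus_j\operatorname{span}C_j,\qquad \dim\operatorname{span}C_j=|C_j|-1.
\]
\end{lem}

\begin{proof}
We use induction on $\delta$, the case $\delta=0$ being empty. Choose a minimal nonempty subset $C_1$ satisfying a linear relation with positive coefficients. Its span $W_1$ has dimension $r=|C_1|-1$, and any $r$ of its elements form a basis. Every vector in $W_1$ is a nonnegative combination of some $r$ elements of $C_1$. Consequently:
\begin{itemize}
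\item[$(*)$] for each nonzero $w\in W_1$, there is a functional $\mu$ on $W_1$ which is positive on $w$ and on $r$ elements of $C_1$.
\end{itemize}

Let $\nu$ be a functional on $W/W_1$. Extend $\mu$ to $W$ and take $\epsilon>0$ small. Then $\nu+\epsilon\mu$ is positive on $w$, on $r$ elements of $C_1$, and on every $\chi_i$ on which $\nu$ is positive. So $\nu$ is positive on at most $\delta-r$ of the vectors. Some $\nu$ attains this bound, since the vectors span $W/W_1$. It follows that no $\chi_i$ outside $C_1$ lies in $W_1$, for otherwise we could take $w=\chi_i$.

By induction, the images in $W/W_1$ of the remaining vectors split into blocks $C_2,\dots,C_s$. Let $w_j\in W_1$ be the sum of the vectors in $C_j$. Removing one vector from each of these blocks leaves a basis of a complement to $W_1$.

Suppose that $w_j\ne0$, and take $\mu$ as in $(*)$ for $w=w_j$. Extend it to $W$ by giving it the value $\mu(w_j)/|C_j|$ on each vector of this basis. It then has the same positive value on the vector removed from $C_j$. So it is positive on $\delta+1$ vectors, a contradiction.

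Thus $w_j=0$ for all $j\ge2$. The sum over $C_1$ is then zero too, and the direct sum decomposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm: purity}}\label{subsec: purity}
We bound separately the sizes of the factors in Proposition \ref{prop: weights} and their number.

\textbf{Step 1:} We have $r_j\le r$ at every fixed point. Put $k=r_j$, and let $x_0,\dots,x_k$ be the coordinates on which $T_j$ acts nontrivially. The local fixed locus
\[
F=\{x_0=\cdots=x_k=0\}
\]
has dimension $\dim B+g-k-1$.

The map $\pi$ depends on $x_0,\dots,x_k$ only through their product. So the fiber $M_u$ locally contains $(F\cap M_u)\times\{x_0=0\}$, where the second factor has dimension $k$. The fibers of $\pi|_F$ therefore have dimension at most $g-k$, and $\pi|_F$ has generic rank at least $\dim B-1$.

If $y\in F$ lies over $u$, then $\Lie T_j$ embeds in the Lie algebra of the stabilizer of $y$. Hence $\delta(u)\ge k$. The proper Zariski closed subset $\{\delta\ge k\}$ thus contains $\pi(F)$, and so contains a divisor. This gives $k\le r$.

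\textbf{Step 2:} Let $b$ be a general point of an irreducible subvariety $Z$. Then $s\le\codim Z$ at some fixed point of $M_b$.

Shrink $V$ so that $\delta(u)\le\delta$ on $V$. The fixed locus $M_V^T$ is a closed submanifold of $M_V$. It contains the $G_u$-orbit of each of its points over $u$, and these orbits have dimension at least $g-\delta$. Near a fixed point with $s$ factors, the differential of $\pi|_{M_V^T}$ therefore has rank at most
\[
(\dim B+g-\delta-s)-(g-\delta)=\dim B-s.
\]
By Lemma \ref{lem: extend} and Borel's theorem, $\pi(M_V^T)$ contains a neighborhood of $b$ in $Z$. Since $\pi$ is proper, a smaller such neighborhood is covered by the images of finitely many charts centered at points of $M_b^T$. For one of these points we must have $\dim B-s\ge\dim Z$.

At that point, the two steps give $\delta(Z)=\sum r_j\le rs\le r\codim Z$.\qed

\subsection{The fibers over a divisor}\label{subsec: divisor}
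Let $Z\subset B$ be an irreducible divisor. A general complete intersection curve $B'\subset B$ meets $Z$ transversely, in general points of $Z$. By Bertini's theorem and adjunction, $M_{B'}\to B'$ is again a minimal semi-abelian fibration. We call it a \textit{general slice}.

\begin{prop}\label{prop: normal form}
Suppose that $B$ is a curve, $t$ is a local coordinate at $b$, and $\delta=\delta(b)\ge1$. At each $T$-fixed point of $M_b$ there are coordinates $z_1,\dots,z_{g-\delta},x_0,\dots,x_\delta$ such that
\[
t=x_0x_1\cdots x_\delta.
\]
The torus fixes the $z_i$ and acts on the $x_i$ as the diagonal torus of $\SL_{\delta+1}$. The fiber $M_b$ has normal crossings everywhere.
\end{prop}

\begin{proof}
At a fixed point $x$, the fixed locus has dimension $g+1-\delta-s$ and contains an orbit of dimension $g-\delta$. Thus $s=1$, and the fixed locus agrees with that orbit near $x$.

Put $y=x_0\cdots x_\delta$. The invariant function $t$ vanishes on the fixed locus, so $t=y^k\psi(z,y)$ with $k\ge1$ and $\psi(z,0)$ not identically zero. The fiber is reduced, so $k=1$. Its multiplicity is constant along the orbit and equals $\delta+1$ wherever $\psi(z,0)\neq0$. Hence $\psi$ is a unit, which we absorb into $x_0$.

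The locus where $M_b$ does not have normal crossings is closed and $T$-stable. It contains no fixed point, so it is empty by Borel's theorem.
\end{proof}

\section{Level structures}\label{sec: level}
In \S\ref{subsec: perverse} we record the standard properties of the perverse filtration that we need. We then prove Theorem \ref{thm: main}(a) in \S\ref{subsec: proof a}.

\subsection{The perverse filtration}\label{subsec: perverse}
Put $K=R\pi_*\BQ_M$. For an analytic open subset $V\subset B$, define
\[
P_kH^d(M_V)=\operatorname{Im}\big(H^d(V,\ptau_{\le k+\dim B}K)\to H^d(M_V)\big).
\]
By the decomposition theorem \cite{BBD}, we have $K\cong\bigoplus_k\mc P_k[-k-\dim B]$ with each $\mc P_k$ a semisimple perverse sheaf.

\begin{lem}\label{lem: perverse}
(a) Multiplication by $\eta$ sends $P_k$ to $P_{k+2}$. Multiplication by a class from $B$ preserves $P_k$.\\
(b) If $V$ is connected and $u\in V\cap U$, then
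\[
P_{d-1}H^d(M_V)=\ker\big(H^d(M_V)\to H^d(M_u)\big).
\]
(c) If $B$ is projective, then $P_{2g-1}H^{2\dim M}(M)=0$.\\
(d) Let $b$ be a general point of a divisor $Z$, and let $V\ni b$ be a small polydisc in which $Z$ is a coordinate hyperplane. Then $H^*(M_V)=H^*(M_b)$ and $P_{d-2}H^d(M_V)=0$.
\end{lem}

\begin{proof}
(a) The class $\eta$ defines a morphism $K\to K[2]$. A class on $B$ acts on the cohomology of each truncation of $K$.

(b) The summand $\mc P_k$ contributes $H^{d-k-\dim B}(V,\mc P_k)$. This is zero for $k>d$, and it restricts to zero on $M_u$ for $k<d$. For $k=d$ it is the space of sections over $V\cap U$ of the local system $R^d\pi_*\BQ$, which injects into $H^d(M_u)$.

(c) The isomorphism $H^{2\dim M}(M)\to H^{2\dim B}(B)$ is induced by the trace $K\to\BQ_B[-2g]$. Its target lies in perverse degree $2g+\dim B$, so the trace vanishes on $\ptau_{\le2g-1+\dim B}K$.

(d) On $V$, the $\mc P_k$ are constructible for the stratification by $Z$ and its complement. Their cohomology on $V$ is their stalk at $b$. This stalk lies in degrees $-\dim B$ and $1-\dim B$, so only $k=d$ and $k=d-1$ contribute to $H^d(M_V)$.
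\end{proof}

\subsection{Proof of Theorem \ref{thm: main}(a)}\label{subsec: proof a}
The level structure enters through the following lemma.

\begin{lem}\label{lem: meridians}
Suppose that $\pi$ has a level structure. Let $Z$ be an irreducible divisor with $\delta(Z)\ge1$. Take a chart as in Proposition \ref{prop: normal form} in a general slice, over a point of $Z$. Then the branches $\{x_i=0\}$ lie in pairwise distinct irreducible components of $\pi^{-1}(Z)$.
\end{lem}

\begin{proof}
Shrink $U$ so that $G_U[n]$ is a constant group $\Gamma$. Multiplication by $n$ on $M_U\cong G_U$ is a Galois \'etale cover with group $\Gamma$. It defines a homomorphism
\[
\rho:H_1(M_U,\BZ)\to\Gamma.
\]
On a fiber, $\rho$ restricts to the reduction map $H_1(M_u,\BZ)\to H_1(M_u,\BZ/n)\cong\Gamma$.

Choose a point of the chart with all $x_i\ne0$, and let $m_i$ be the loop which rotates $x_i$ once and fixes the other coordinates. It is a meridian of the component of $\pi^{-1}(Z)$ containing $\{x_i=0\}$. Its class in $H_1(M_U,\BZ)$ depends only on that component.

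For $i\ne j$, the class $m_i-m_j$ is represented by an orbit of the circle in $T_c$ with weight $1$ on $x_i$ and weight $-1$ on $x_j$. This orbit lies in a fiber $M_u$. By Lemma \ref{lem: extend} it is a translate of an embedded circle subgroup, so its class in $H_1(M_u,\BZ)$ is primitive. Thus $\rho(m_i)\ne\rho(m_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(a)]
Suppose that $\pi$ is not $\delta$-regular. By Theorem \ref{thm: purity}, some irreducible divisor $Z$ has $\delta(Z)\ge2$. Lemma \ref{lem: meridians} gives three distinct components $D_0,D_1,D_2$ of $\pi^{-1}(Z)$ which meet in a general slice $M_{B'}$, over some point $b$.

On the slice, the $D_i$ are sums of components of normal crossing fibers, and no two have a common component. They therefore intersect properly, in codimension three. By Lemma \ref{lem: perverse}(b), each $[D_i]$ lies in $P_1H^2$.

Suppose that $\pi$ is multiplicative, and take $V\ni b$ as in Lemma \ref{lem: perverse}(d). Then
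\[
[D_0][D_1]\in P_2H^4(M_V)=0.
\]
But the integral of $[D_0][D_1]\eta^{g-2}$ over the compact cycle $D_2\cap M_b$ is the degree of a nonempty proper intersection. It is positive, a contradiction.

Suppose instead that $B$ is projective and $P_\bullet H^*(M)$ is multiplicative. The class
\[
[D_0][D_1][D_2]\cdot\eta^{g-2}\cdot\pi^*[B']\in H^{2\dim M}(M)
\]
has positive degree for the same reason. By Lemma \ref{lem: perverse}(a), it lies in $P_{3+2(g-2)}=P_{2g-1}$. This contradicts Lemma \ref{lem: perverse}(c).
\end{proof}

\section{Fibers of large torus rank}\label{sec: large}
We now drop the level structure. In \S\ref{subsec: dual complex} and \S\ref{subsec: matching}, the base is a curve and $X=M_b$ is a fiber with $\delta=\delta(b)\ge2$. We describe the dual complex of $X$ and use it to choose three double loci. Theorem \ref{thm: main}(b) follows in \S\ref{subsec: proof b}.

\subsection{The dual complex}\label{subsec: dual complex}
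A \textit{$k$-stratum} of $X$ is a connected component of the locus where exactly $k+1$ local branches meet. It has codimension $k+1$ in $M$. Let $N$ be the cocharacter lattice of $T$.

The following description is the familiar one for Mumford's degenerations \cite{Mumford,FC,Alexeev}. We derive it from Definition \ref{defn: fibration}.

\begin{prop}\label{prop: triangulation}
There are a triangulation of $N_\BR$ with vertices in $N$, and a finite index subgroup $Y\subset N$ preserving it, with the following properties.\\
(a) The $k$-strata correspond to the $Y$-orbits of $k$-simplices. A stratum lies in the closure of another exactly when its simplex has a translate of the other simplex as a face.\\
(b) There is a convex function $\varphi:N_\BR\to\BR$ whose domains of linearity are exactly the maximal simplices. It satisfies
\begin{equation}\label{eq: quasi-periodic}
\varphi(p+y)-\varphi(p)=\langle p,y\rangle+c(y)\qquad(p\in N_\BR,\ y\in Y)
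\end{equation}
for a symmetric bilinear form $\langle\,,\rangle$ on $N_\BR$ and constants $c(y)$.
\end{prop}

\begin{proof}
(a) The closure of every $T$-orbit contains a fixed point. So $T$ carries any point of $X$ into one of the charts of Proposition \ref{prop: normal form}. In such a chart, a point of a $k$-stratum has a $k$-dimensional stabilizer in $T$, hence also in $G_b$. Its $G_b$-orbit is therefore open in the stratum. It follows that every stratum is a single $G_b$-orbit.

For two branches $i,j$ through a point, let $v_{ij}\in N$ be the cocharacter which fixes their intersection and has weight $-1$ on $x_i$ and weight $1$ on $x_j$. It is locally constant along that intersection, and
\[
v_{ij}+v_{jk}=v_{ik}.
\]
The weights of the stabilizer distinguish the branches, so monodromy along a stratum does not permute them. We can thus form the dual complex $\mc D$, with one $k$-simplex for each $k$-stratum. It is compact and connected. On its universal cover, the cocycle $v$ integrates to a map
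\[
e:\widetilde{\mc D}\to N_\BR
\]
which is affine on simplices and sends vertices to $N$. Deck transformations act through translations by elements of $N$.

We claim that $e$ is a local homeomorphism. Let $D$ be the normalization of a component of $X$, and label its branch by $0$. To each stratum $O$ of $D$ attach the cone $\sigma_O$ spanned by the $v_{0j}$, where $j$ runs over the other branches along $O$.

Take $\lambda\in N$ and a point $p$ in the open stratum of $D$. The stratum containing $\lim_{s\to0}\lambda(s)p$ is independent of $p$, because $G_b$ is commutative and acts transitively on the open stratum. If $\lambda$ is in the relative interior of $\sigma_O$, a computation in a chart shows that this stratum is $O$. Conversely, suppose that the limit lies in $O$. Then $\lambda$ fixes the limit, so it lies in the span of $\sigma_O$. Its weights on the coordinates $x_j$ normal to $O$ are positive, since these coordinates tend to zero. So $\lambda$ lies in the relative interior of $\sigma_O$.

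The $\sigma_O$ therefore form a complete fan, with one cone for each stratum of $D$. This proves the claim near each vertex. It follows at all points, because the transverse structure along a simplex is constant.

Pulling back a Euclidean metric by $e$ makes $\mc D$ a compact flat manifold. Hence $e$ is a local isometry from a complete manifold. It is therefore a covering of $N_\BR$, and so a homeomorphism. Take $Y$ to be the group of deck transformations.

(b) Let $L$ be an ample line bundle. A \textit{wall}, meaning a $(\delta-1)$-simplex, corresponds to a stratum whose $T$-orbits are curves. Their closures all have the same positive $L$-degree, since the connected group $G_b$ permutes them transitively.

For $D$ and $p$ as above, the charts show that the orbit map $T\to D$ extends to the smooth complete toric variety of the fan $\{\sigma_O\}$. Each invariant curve maps birationally onto one of the orbit closures just described. The pullback of $L$ defines a piecewise affine function on the star of the corresponding vertex, up to addition of an affine function \cite[\S3.4]{Fulton}. Its convex bend across a wall is the degree attached to that wall.

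On overlaps these functions have the same bends, so they differ by affine functions. As $N_\BR$ is simply connected, they can be glued to a function $\varphi$. Every bend is positive, so $\varphi$ is convex with the stated domains of linearity.

The bends are $Y$-periodic, so $\varphi(p+y)-\varphi(p)$ is affine in $p$. Write its linear part as $\langle p,y\rangle$. This is additive in $y$. For $y,y'\in Y$ we have
\[
\langle y',y\rangle=\varphi(y+y')-\varphi(y)-\varphi(y')+\varphi(0),
\]
which is symmetric. Since $Y$ spans $N_\BR$, we obtain \eqref{eq: quasi-periodic}.
\end{proof}

\subsection{Three double loci}\label{subsec: matching}
Put $q(v)=\langle v,v\rangle$. By a \textit{double locus} we mean the closure of a $1$-stratum.

\begin{prop}\label{prop: three}
If $\delta\ge5$, there are double loci $S_1,S_2,S_3\subset X$ whose intersection is nonempty and has pure codimension six in $M$. In particular,
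\[
\int_{S_3}[S_1][S_2]\,\eta^{g-5}>0.
\]
\end{prop}

\begin{proof}
Choose six vertices of a maximal simplex. Among their partitions into three pairs $\{a_i,a_i'\}$, choose one maximizing
\[
q(a_1-a_1')+q(a_2-a_2')+q(a_3-a_3').
\]
Let $S_i$ be the double locus of the edge $[a_i,a_i']$. The three loci contain the stratum of the chosen simplex, so their intersection is nonempty.

Any stratum in $S_1\cap S_2\cap S_3$ corresponds to a simplex containing a $Y$-translate of each of the three edges. By maximality, any two of the edges satisfy the hypothesis of Lemma \ref{lem: disjoint}. The three translates are therefore pairwise disjoint. The simplex has at least six vertices, so the stratum has codimension at least six.

Thus the intersection is proper. Its intersection cycle is effective and nonzero, and so has positive degree.
\end{proof}

\begin{lem}\label{lem: disjoint}
Let $a,a',p,p'$ be distinct vertices of a simplex. Suppose that
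\[
q(a-a')+q(p-p')\ \ge\ \max\{\,q(a-p)+q(a'-p'),\ \ q(a-p')+q(a'-p)\,\}.
\]
If $Y$-translates of $[a,a']$ and $[p,p']$ lie in a common simplex, then they are disjoint.
\end{lem}

\begin{proof}
Suppose not. After translating, we may assume that $[a,a']$ and $[p+y,p'+y]$ lie in one simplex and share a vertex, for some $y\in Y$. The hypothesis is unchanged if we exchange $a$ with $a'$ or $p$ with $p'$. So we may assume that $p+y=a$. In particular $y\ne0$.

The four original vertices are affinely independent, so $p'+y\ne a'$. Hence $[a',p'+y]$ is an edge of the triangulation. It has the same midpoint as the segment $[a'+y,p']$, and the vertex $p'$ does not lie on it.

By Proposition \ref{prop: triangulation}(b), some affine function agrees with $\varphi$ on this edge and is strictly smaller than $\varphi$ elsewhere. Evaluating it at the four endpoints gives
\[
\varphi(a')+\varphi(p'+y)<\varphi(a'+y)+\varphi(p').
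\]
By \eqref{eq: quasi-periodic}, this says that $\langle a'-p',y\rangle>0$. Since $y=a-p$, we get
\[
q(a-p')+q(a'-p)-q(a-a')-q(p-p')=2\langle a'-p',a-p\rangle>0,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}(b)}\label{subsec: proof b}
Let $B$ again have any dimension, and suppose that $\pi$ is multiplicative. By Theorem \ref{thm: purity}, it suffices to exclude an irreducible divisor $Z$ with $\delta(Z)\ge5$.

Take a general slice $B'$, a point $b\in B'\cap Z$, and $V\ni b$ as in Lemma \ref{lem: perverse}(d). Let $V'\subset V\cap B'$ be a small disc around $b$. Both $H^*(M_V)$ and $H^*(M_{V'})$ restrict isomorphically to $H^*(M_b)$.

Apply Proposition \ref{prop: three} to the slice. The classes $[S_1],[S_2]\in H^4(M_{V'})$ extend to classes $\alpha_1,\alpha_2\in H^4(M_V)$. They vanish on the smooth fibers over $V'$, so they lie in $P_3$ by Lemma \ref{lem: perverse}(b). Multiplicativity gives
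\[
\alpha_1\alpha_2\in P_6H^8(M_V)=0.
\]
This contradicts the positivity in Proposition \ref{prop: three}.\qed

\section{Integral fibers}\label{sec: integral}
In this section $B$ is a curve. In \S\ref{subsec: criterion} we reduce multiplicativity to the vanishing of certain products in the cohomology of each fiber. We verify this vanishing in \S\ref{subsec: proof c} for integral fibers of torus rank at most four. The examples are in \S\ref{subsec: examples}.

\subsection{A criterion over curves}\label{subsec: criterion}
For $b\in B$, take a small disc $V\ni b$ and a point $u\in V\setminus\{b\}$. Define the ideal
\[
\Phi_b=\ker\big(H^*(M_b)=H^*(M_V)\to H^*(M_u)\big).
\]
Let $j:U\to B$ be the inclusion, and put $\mc L^d=(R^d\pi_*\BQ)|_U$. The decomposition theorem reads
\begin{equation}\label{eq: curve decomposition}
K\cong\bigoplus_dj_*\mc L^d[-d]\ \oplus\ \bigoplus_{b,d}\Phi_b^d[-d],
\end{equation}
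where $j_*$ is underived and $\Phi_b^d$ is regarded as a skyscraper sheaf at $b$. A summand of the first kind has perversity $d$, and one of the second kind has perversity $d-1$.

The costalk of $j_*\mc L^d$ at $b$ is concentrated in degree two, so it maps to zero in the stalk. Therefore
\begin{equation}\label{eq: phantom}
\Phi_b=\operatorname{Im}\big(H^*_{M_b}(M)\to H^*(M_b)\big).
\end{equation}
By Verdier duality, $\Phi_b^d$ and $\Phi_b^{2g+2-d}$ have the same dimension.

\begin{prop}\label{prop: criterion}
If $\Phi_b\cdot\Phi_b=0$ for all $b\in B$, then $\pi$ is multiplicative.
\end{prop}

\begin{proof}
Use \eqref{eq: curve decomposition} to decompose the cup product $K\otimes K\to K$. Consider a nonzero component from summands in degrees $d_1,d_2$ to a summand in degree $d_3$. Put $\epsilon_i=1$ if the corresponding summand is a skyscraper, and $\epsilon_i=0$ otherwise. We must show that
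\[
d_3-\epsilon_3\le(d_1-\epsilon_1)+(d_2-\epsilon_2).
\]

Sheaves have no negative Ext groups, so $d_3\le d_1+d_2$. This settles the case $\epsilon_1=\epsilon_2=0$.

In the remaining cases the source is a skyscraper. If $\epsilon_3=0$, the description of the costalk gives $d_3=d_1+d_2-2$, and the inequality holds. If $\epsilon_3=1$, then $d_3=d_1+d_2$, and the inequality holds unless $\epsilon_1=\epsilon_2=1$. In that last case the component is part of the cup product $\Phi_b\otimes\Phi_b\to\Phi_b$, which is zero by assumption.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}(c)}\label{subsec: proof c}
To bound the degrees occurring in $\Phi_b$, we factor out the cohomology of the abelian part of $G_b$. This is a simple form of Ng\^o's freeness argument \cite[\S7.4]{Ngo}.

\begin{prop}\label{prop: small rank}
If $X=M_b$ is integral and $\delta=\delta(b)\le4$, then $\Phi_b\cdot\Phi_b=0$.
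\end{prop}

\begin{proof}
Write $\Phi=\Phi_b$. If $\delta=0$, then $X$ is a single orbit. It is smooth, and $\Phi=0$. So assume $\delta\ge1$.

\textbf{Step 1:} Choose a complement $W$ to $H_1(T,\BQ)$ in $H_1(G_b,\BQ)$. It has dimension $2(g-\delta)$. The action of $G_b$ gives anticommuting derivations $\iota_w$ of degree $-1$ on $H^*(X)$, for $w\in W$. Put $\xi_w=\iota_w\eta\in H^1(X)$.

The pairing $(w,w')\mapsto\iota_{w'}\xi_w\in\BQ$ is nondegenerate. Indeed, it can be computed on the orbit of a $T$-fixed point. This orbit is an abelian variety isogenous to $G_b/T$, and $\eta$ is ample on it.

The operators $\iota_w$ and the multiplications by the $\xi_w$ therefore generate a split Clifford algebra. Its unique simple module is the exterior algebra $\Lambda$ on the $\xi_w$. Each of its modules is the tensor product of $\Lambda$ with the common kernel of the $\iota_w$.

The ideal $\Phi$ is stable under the $\iota_w$. To see this, represent an integral class in $H_1(G_b)$ by an element of the kernel of the exponential, and extend it over a disc $V$ as in Lemma \ref{lem: extend}. This gives a circle action on $M_V$ preserving every fiber. We conclude that
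\[
\Phi=\Lambda\otimes\Phi_0,\qquad\Phi_0=\Phi\cap\bigcap_w\ker\iota_w.
\]
Since the $\iota_w$ are derivations, $\Phi_0$ is closed under multiplication.

The graded dimensions of $\Phi$ are symmetric about $g+1$, and those of $\Lambda$ are symmetric about $g-\delta$. Hence
\begin{equation}\label{eq: symmetry}
\dim\Phi_0^d=\dim\Phi_0^{2\delta+2-d}.
\end{equation}

\textbf{Step 2:} We show that $\Phi^d=0$ for $d\le3$. The normalization $\nu:\widetilde X\to X$ is smooth, by Proposition \ref{prop: normal form}. The group $H^d(X)$ has weights at most $d$. The group $H^d_X(M)$ has weights at least $d$, and its part of weight $d$ is the image of $H^{d-2}(\widetilde X)$ \cite[\S8.2]{Deligne}. By \eqref{eq: phantom} and strictness, $\Phi^d$ is the image of the Gysin map
\[
\nu_*:H^{d-2}(\widetilde X)\to H^d(X).
\]
Thus $\Phi^0=\Phi^1=0$. As $X$ is integral, $\Phi^2$ is spanned by the restriction to $X$ of the fiber class $[X]$, which is zero.

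The group $H^1(\widetilde X)$ injects into the weight one part of $H^1$ of the open orbit. That orbit is a quotient of $G_b$ by a finite subgroup, so
\[
\dim H^1(\widetilde X)\le2(g-\delta).
\]
The map $w\mapsto\nu^*\xi_w$ is injective, by the nondegeneracy in Step 1. So the $\nu^*\xi_w$ span $H^1(\widetilde X)$. The projection formula gives $\nu_*\nu^*\xi_w=\xi_w\cdot[X]=0$, and hence $\Phi^3=0$.

\textbf{Step 3:} By Step 2 and \eqref{eq: symmetry}, the space $\Phi_0$ is concentrated in degrees
\[
4\le d\le2\delta-2\le6.
\]
A product of two of its elements has degree at least eight and lies in $\Phi_0$, so it vanishes. Since $\Phi=\Lambda\cdot\Phi_0$, we get $\Phi\cdot\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(c)]
If all torus ranks are at most four, then $\pi$ is multiplicative by Propositions \ref{prop: criterion} and \ref{prop: small rank}. The converse is Theorem \ref{thm: main}(b).

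It remains to show that $P_\bullet H^*(M)$ is not multiplicative when $B$ is projective and some $\delta(b)\ge5$. Take $S_1,S_2,S_3$ as in Proposition \ref{prop: three}. Their classes lie in $P_3H^4(M)$ by Lemma \ref{lem: perverse}(b). Multiplicativity would place the nonzero class
\[
[S_1][S_2][S_3]\,\eta^{g-5}\in H^{2g+2}(M)
\]
in $P_{9+2(g-5)}=P_{2g-1}$. This contradicts Lemma \ref{lem: perverse}(c).
\end{proof}

\subsection{Examples}\label{subsec: examples}
We use a smooth minimal model of the $g$-fold fiber power of an elliptic surface.

\begin{proof}[Proof of Corollary \ref{cor: example}]
Let $\mc H$ be Hassett's moduli stack of weighted stable curves of genus one, with points $p_0,\dots,p_g$ of weight $1/(g+1)$ \cite{Hassett}. It is a smooth proper Deligne--Mumford stack with projective coarse space. Its objects are smooth genus one curves and cycles of rational curves. They are marked by $g+1$ smooth points, which may coincide, and each component carries at least one point.

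Forget $p_1,\dots,p_g$ and contract the components not containing $p_0$. This gives a representable morphism $\mc H\to\overline{\mc M}_{1,1}$. At a cycle with $k+1$ nodes, the smoothing parameters $x_0,\dots,x_k$ are part of a coordinate system on $\mc H$. The smoothing parameter of the contracted curve is their product, up to a unit.

A general pencil of plane cubics, with a base point as section, defines a morphism $\BP^1\to\overline{\mc M}_{1,1}$ which is \'etale over the boundary. Set
\[
M=\BP^1\times_{\overline{\mc M}_{1,1}}\mc H.
\]
The local equations show that $M$ is smooth and flat over $\BP^1$, with reduced normal crossing fibers. It is projective because it is finite over the product of $\BP^1$ with the coarse space of $\mc H$. Taking all marked points equal gives a section.

Let $E\to\BP^1$ be the smooth locus of the elliptic fibration, and let $G$ be its $g$-fold fiber power. The open subset of $M$ parametrizing irreducible curves is isomorphic to $G$. Its complement has codimension at least two, so it meets every component of every fiber. Hence all fibers are integral. The bundle $\omega_M$ is pulled back from $\BP^1$, because this is true of $\omega_G$.

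The pullback of $E$ is the relative $\Pic^0$ of the universal curve. It acts on the smooth locus of that curve, preserving components. Translating $p_1,\dots,p_g$ independently therefore extends the action of $G$ to $M$. This action is free on smooth fibers. On a singular fiber the group is $\BG_m^g$, so the stabilizers are affine.

Thus $M\to\BP^1$ is a minimal semi-abelian fibration with integral fibers, and its twelve singular fibers have torus rank $g$. By Theorem \ref{thm: main}(c), its perverse filtration is multiplicative exactly when $g\le4$.
\end{proof}

\begin{rmk}
For $g=2,3,4$, these fibrations are multiplicative but not $\delta$-regular. So the level structure cannot be omitted from Theorem \ref{thm: main}(a), and the constant in Theorem \ref{thm: main}(b) cannot be improved.
\end{rmk}

\begin{example}
Let $S\to\BP^1$ be the Hesse elliptic surface. It has a full level three structure and four fibers of type $I_3$. Blowing up, one after another, the components of the singular fibers of $S\times_{\BP^1}S$ gives a projective small resolution $M$. This is one of Schoen's Calabi--Yau threefolds \cite{Schoen}.

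The centers are invariant under the semi-abelian scheme, so $M\to\BP^1$ is a minimal semi-abelian fibration. It has a level structure and fibers of torus rank two. By Theorem \ref{thm: main}(a), the perverse filtration on $H^*(M)$ is not multiplicative.
\end{example}

\end{document}
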